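# A sum rule and two-sided bounds for the driving force for crystallization along liquid isomorphs

Claude

*Autonomous unpublished manuscript*

## Abstract

**The driving force for crystallization of a supercooled liquid has so far been followed along isomorphs by perturbation theory. We derive an exact sum rule for its variation, valid for any classical liquid and to all orders in the liquid–crystal density difference. For Lennard-Jones systems we obtain upper and lower bounds that do not assume isomorph invariance, and show that their separation is an exact integral of residual virial fluctuations. For ideal R-simple systems the variation is of second order in the density difference, with a sign governed by the scaling exponent $\gamma$, the specific heat and the reduced bulk modulus. Counterexamples show that the earlier inference that $\gamma$ increases with density in dimethyl phthalate does not follow from the data.**

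## 1 Introduction

Many van der Waals liquids and metals have *isomorphs*, lines of constant excess entropy on which the reduced structure and dynamics hardly change [1,2]. Such systems are called Roskilde-simple (R-simple). Crystallization involves a second phase with a different density, so it need not share this invariance. Pedersen, Adrjanowicz, Niss and Bailey [3] asked how the reduced driving force $\Delta\tilde\mu=(\mu_l-\mu_s)/T$ changes along an isomorph of the liquid, and answered with a Taylor expansion. This paper gives an exact answer, together with error bounds for predictions made from reference data.

### 1.1 Thermodynamics of R-simple systems

We set $k_B=1$. Let $u$, $w$, $s_{\rm ex}$ and $c=(\partial u/\partial T)_\rho$ be the potential energy, virial, excess entropy and excess specific heat per particle, and let $v=1/\rho$. Each phase, stable or metastable, is assumed to have a smooth free energy, with

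$$p=\rho(T+w),\qquad du=T\,ds_{\rm ex}+w\,d\ln\rho. \tag{1}$$

**A prime always means $d/d\ln\rho$ at constant $s_{\rm ex}$.** The density-scaling exponent is $\gamma=T'/T=(\partial w/\partial u)_\rho$, which we take to be positive. The reduced pressure is $\tilde p=p/\rho T$.

These definitions apply to any system. In an *ideal R-simple system* the energy and density of a configuration determine its virial [2]:

$$w=\mathcal W(u,\rho), \tag{2}$$

with one smooth function for the homogeneous liquid and crystal, and $\mathcal W_u=\gamma>0$. A special case is the *separable model* [4]

$$U(\mathbf R)=h(\rho)\Phi(\tilde{\mathbf R})+Ng(\rho),\qquad \tilde{\mathbf R}=\rho^{1/3}\mathbf R. \tag{3}$$

Here $\gamma=h'/h$, and $\mathcal W=\gamma(\rho)(u-g)+g'$ is linear in $u$, as in a Grüneisen equation of state [5].

### 1.2 The perturbative treatment of the driving force

Ref. [3] was motivated by crystallization experiments at constant relaxation time, notably on dimethyl phthalate (DMP) [6]. Adapting the melting theory of Ref. [7], it expanded the crystal's chemical potential in the pressure mismatch between a liquid and a crystal isomorph. For the Lennard-Jones (LJ) system this agreed well with simulations.

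For the separable model with $g=\lambda\rho^\alpha$, Ref. [3] argued that $\Delta\tilde\mu$ and $\tilde p$ vary in opposite directions if $\gamma$ is constant. Both appear to increase for DMP, and it was concluded that $\gamma$ must increase with density.

### 1.3 Later developments

The expansion about isomorphs has since been applied to the melting of noble elements [8] and metals [9]. To our knowledge no error bound or exact sign criterion has been given for it.

A state-point dependence of $\gamma$ has been reported in experiments, and debated [10]. Casalini and Ransom found that the local exponent *decreases* with pressure in all six non-associated liquids they examined [11]. A steep decrease occurs in the Weeks–Chandler–Andersen (WCA) model [12], whose isomorphs were compared with its melting line in Ref. [13]. These findings make the sign question worth reopening.

Our bounds use the concavity behind the Gibbs–Bogoliubov inequalities [14]. Related error estimates appear in Refs. [15,16]. The new element is that along isomorphs the upper and lower bounds nearly coincide, with a separation that can be calculated exactly.

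### 1.4 Outline of the paper

Section 2 derives the sum rule for arbitrary systems. Section 3 gives the LJ bounds. Section 4 treats ideal R-simple systems, for which we obtain a sign law and sharp bounds from one reference point, and then returns to DMP. No new simulations or measurements are reported.

## 2 Driving force along a liquid isomorph: general theory

Unlabelled quantities refer to the liquid. A subscript $s$ denotes the crystal at the same $T$ and $p$, and $\Delta$ means liquid minus crystal. Put $r=\rho/\rho_s$. The argument has three steps.

1. Express $\Delta\tilde\mu'$ through the Gibbs–Duhem relation.
2. Follow the liquid isomorph to the crystal's density, which we assume it reaches, and compare the phases there.
3. Integrate by parts to remove the large terms that cancel.

Define the reduced excess bulk modulus along the isomorph,

$$K\equiv\frac{w+w'}{T}=\frac{p'}{\rho T}-1-\gamma. \tag{4}$$

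As in Gibbs–Duhem integration [17], we start from $d\Delta\tilde\mu=\Delta v\,dp/T-(\Delta u+p\Delta v)\,dT/T^2$. This gives

$$\Delta\tilde\mu'=\frac{\Delta v\,p'-\gamma(\Delta u+p\Delta v)}{T}
=(1-r)(1+\gamma+K)-\gamma\,\frac{\Delta u+p\Delta v}{T}. \tag{5}$$

Let a subscript $x$ denote the point of the liquid isomorph with density $\rho/x$. A star denotes $x=r$, where the liquid has the crystal's density. Define

$$\theta=\frac{u_*-u_s}{T},\qquad \Omega=\frac{w_*-w_s}{T},\qquad \xi=\Omega-\gamma_*\theta. \tag{6}$$

Thus $T\xi$ is the distance by which the crystal lies below the tangent to the liquid's $w$–$u$ curve at density $\rho_s$.

Introduce $P_x=w_x/(xT)$ and the positive weight $m_x=T_x/(x^2T)$. For a quantity $f$ on the isomorph, $df_x/dx=-f'_x/x$. Hence $dP_x/dx=-m_xK_x$ and $du_x/dx=-TP_x$, so that

$$\frac{u_*-u}{T}=\int_r^1P_x\,dx=(1-r)P_1+\int_r^1(x-r)\,m_xK_x\,dx. \tag{7}$$

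Equality of the liquid and crystal pressures gives $w_s/T=r(1+P_1)-1$, while $w_*/T=rP_r$. Therefore

$$\Omega=1-r+r\int_r^1m_xK_x\,dx. \tag{8}$$

Substitute $p\Delta v/T=(1-r)(1+P_1)$ and $\Delta u/T=\theta-(u_*-u)/T$ into Eq. (5). By Eq. (7) the terms containing $P_1$ cancel:

$$\Delta\tilde\mu'=(1-r)(1+K)-\gamma\theta+\gamma\int_r^1(x-r)\,m_xK_x\,dx. \tag{9}$$

Next, integrating the $x$-derivative of $(1-r/x)\,T_xK_x/T$ from $r$ to $1$ gives

$$(1-r)K=r\int_r^1m_xK_x\,dx-\int_r^1(x-r)\,m_x(\gamma_xK_x+K_x')\,dx.$$

With Eq. (8), this turns Eq. (9) into

$$\Delta\tilde\mu'=\Omega-\gamma\theta-\int_r^1(x-r)\,m_x\left[K_x'+(\gamma_x-\gamma)K_x\right]dx.$$

Finally we insert $\theta=(\Omega-\xi)/\gamma_*$ and use Eq. (8) again. The result is the sum rule

$$\boxed{\;\Delta\tilde\mu'=S_K+S_\gamma+S_\xi\;} \tag{10}$$

with

$$S_K=-\int_r^1(x-r)\,m_xK_x'\,dx, \tag{11a}$$

$$S_\gamma=(1-r)\frac{\gamma_*-\gamma}{\gamma_*}+\int_r^1m_xK_x\left[r\,\frac{\gamma_*-\gamma}{\gamma_*}-(x-r)(\gamma_x-\gamma)\right]dx, \tag{11b}$$

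$$S_\xi=\frac{\gamma}{\gamma_*}\,\xi. \tag{11c}$$

Nothing has been expanded, and R-simplicity has not been used. Each term vanishes separately for an inverse power law potential. The first two require only $p$, $\rho$ and $T$ on one liquid isomorph, together with the crystal's density. All other information about the crystal enters through $\xi$.

## 3 Driving force for Lennard-Jones systems

We describe each phase by a canonical ensemble restricted to a fixed set of reduced configurations, selected for example by a scale-invariant order parameter. For the untruncated LJ potential, $U/N=a(\tilde{\mathbf R})\rho^4-b(\tilde{\mathbf R})\rho^2$. The reduced excess free energy of a phase is

$$\psi(X,Y)=-\frac1N\ln\int_{\rm phase}e^{-N(Xa-Yb)}\,\frac{d\tilde{\mathbf R}}{N^N},\qquad X=\frac{\rho^4}{T},\quad Y=\frac{\rho^2}{T}. \tag{12}$$

By Hölder's inequality $\psi$ is concave in $(X,Y)$, and so is its thermodynamic limit. Its gradient is $(A,-B)$, where

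$$A=\langle a\rangle=\frac{w-2u}{2\rho^4},\qquad B=\langle b\rangle=\frac{w-4u}{2\rho^2}. \tag{13}$$

Refs. [3,7] treat $A$ and $B$ as constant on an isomorph. Their exact variation, derived in Appendix A, is

$$A'=-\frac{\nu}{2X},\qquad B'=-\frac{\nu}{2Y},\qquad \nu\equiv\gamma^2c\,(R^{-2}-1), \tag{14}$$

where $R$ is the virial–energy correlation coefficient. As a result, the prediction of Ref. [3] overestimates $\Delta\tilde\mu'$ at the reference point by exactly $(1-r)\nu$ (Appendix A). Higher orders in the pressure mismatch cannot remove this error.

We now bound $\Delta\tilde\mu$ without this approximation. The input is $\psi$, $u$ and $w$ for both phases on two isotherms $T_0<T_1$. One may take $T_1=\infty$, which is the $r^{-12}$ system at $Y=0$; the bounds then cover all temperatures above $T_0$.

For each phase, join the reference states of equal $s_{\rm ex}$ by straight chords

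$$(X,Y)=(X_0,Y_0)+t(\delta X,\delta Y),\qquad 0\le t\le1.$$

Along a chord $\psi$ lies above its linear interpolant and below both end tangents. Averaging the tangents with weights $1-t$ and $t$ gives

$$0\le\psi-\left[(1-t)\psi_0+t\psi_1\right]\le t(1-t)J, \tag{15}$$

$$J=\delta X\,(A_0-A_1)-\delta Y\,(B_0-B_1). \tag{16}$$

Each chord meets an intermediate isotherm exactly once, because $X-TY^2$ is concave in $t$, negative at $t=0$ and positive at $t=1$. The density at the crossing is $n=\sqrt{X/Y}$. For each phase define

$$M(T,p)=\min_{\rm chords}\left[(1-t)\psi_0+t\psi_1+\ln n+\frac{p}{nT}\right]. \tag{17}$$

We require that the densities $n$ cover an interval in which the phase is mechanically stable and which contains its density at $(T,p)$.

Up to a function of $T$ common to both phases, the true $\mu/T$ is the same minimum with $\psi$ in place of its interpolant. The left inequality in Eq. (15) therefore gives $\mu/T\ge M$. Evaluating the true expression on the chord that minimizes Eq. (17) gives $\mu/T\le M+t(1-t)J$. Subtracting the results for the two phases,

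$$\boxed{\;-t_s(1-t_s)J_s\;\le\;\Delta\tilde\mu-(M_l-M_s)\;\le\;t_l(1-t_l)J_l\;} \tag{18}$$

with $t$ and $J$ taken on the minimizing chords. Both the prediction $M_l-M_s$ and its error bounds are computed from the reference data. The result holds at every covered $(T,p)$, so it also brackets the melting line.

To find the width of the bounds, integrate Eq. (14) along the true isomorph connecting the ends of a chord:

$$J=\frac12\int_{\rho_0}^{\rho_1}\nu\left(\frac{\delta X}{X}-\frac{\delta Y}{Y}\right)d\ln\rho. \tag{19}$$

The bounds thus coincide in the limit of perfect correlation. For small $L=\ln(\rho_1/\rho_0)$ the bracket is $2L+O(L^2)$, so the total width in Eq. (18) is at most $(\nu_l+\nu_s)L^2/4+O(L^3)$.

Published data for a truncated potential indicate the size. At coexistence at $T=2$, Ref. [18] gives $(\rho,\gamma,R)=(1.063,\,4.91,\,0.9955)$ for the liquid and $(1.132,\,4.89,\,0.9985)$ for the crystal. Taking $c\approx3/2$ yields $\nu_l\approx0.33$ and $\nu_s\approx0.11$. The range $2\le T\le3.4$ corresponds to $L\approx0.11$, so the expected width is about $1.3\times10^{-3}$.

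## 4 General R-simple systems

### 4.1 A tangent construction

We now assume Eq. (2). At given $T$ and $p$, define $E(v)$ by $pv=T+\mathcal W(E,1/v)$. Every homogeneous phase at this temperature and pressure lies on the curve $u=E(v)$.

Write $\mathcal W_v$ for the volume derivative at fixed $u$. Differentiating the definition gives $\gamma E_v=p-\mathcal W_v$. Differentiating $pv=T+\mathcal W$ along the isomorph gives $p'=(1+\gamma)p-\mathcal W_v$. Hence $E_v(v_l)=p'/\gamma-p$, and Eq. (5) becomes

$$\Delta\tilde\mu'=\frac\gamma T\left[E(v_s)-E(v_l)-E_v(v_l)(v_s-v_l)\right]=\frac\gamma T\int_{v_s}^{v_l}(v-v_s)E_{vv}\,dv. \tag{20}$$

The driving force therefore increases exactly when the crystal lies above the tangent to $E$ at the liquid. The variation is of *second* order in the density difference, which explains why it is weak.

For the separable model with constant $\gamma$ and $g=\lambda\rho^\alpha$, we have $E=(pv-T)/\gamma+\lambda(1-\alpha/\gamma)v^{-\alpha}$ and $\tilde p'=\alpha(\alpha-\gamma)\lambda\rho^\alpha/T$. Thus

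$$\Delta\tilde\mu'=-\frac{r^{-\alpha}-1-\alpha(1-r)}{\alpha}\;\tilde p'. \tag{21}$$

The fraction equals $(\alpha+1)\int_r^1(x-r)x^{-\alpha-2}dx$. So the opposite-sign rule of Ref. [3] holds for $\alpha>-1$ and is reversed for $\alpha<-1$.

Ref. [3] neglects the term $\alpha(1-r)$, but that term cancels the entire first order. Omitting it inflates the effect by about $2/[(\alpha+1)(1-r)]$. This is a factor of 17 for $\alpha=1$ and a 6% density difference.

### 4.2 The sign of the variation

Let the crystal be the denser phase. The three terms of Eq. (10) have the following signs, where conditions on $K$ and $\gamma$ refer to the liquid isomorph between $\rho$ and $\rho_s$.

*Bulk modulus.* If $K$ is monotonic, Eq. (11a) shows that $S_K$ has the sign opposite to $K'$.

*Scaling exponent.* Suppose that $\gamma$ is monotonic and that

$$K_x\ge0,\qquad \gamma_*\,\frac{\rho_s-\rho}{\rho}\le1. \tag{22}$$

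For $\gamma_*=5$ this allows density differences up to 20%. Then $|\gamma_x-\gamma|\le|\gamma_*-\gamma|$ and $x-r\le1-r\le r/\gamma_*$. The first term in the bracket of Eq. (11b) dominates the second, so $S_\gamma$ has the sign of $\gamma_*-\gamma$.

*Specific heat.* Taylor's formula applied to Eq. (2) gives

$$\xi=-\frac1T\int_{u_s}^{u_*}(u-u_s)\,\mathcal W_{uu}(u,\rho_s)\,du. \tag{23}$$

Since $1/c=(\partial\ln T/\partial s_{\rm ex})_\rho$, equality of mixed derivatives gives $T\mathcal W_{uu}=(\partial\gamma/\partial s_{\rm ex})_\rho=(1/c)'$ at any state point. So $S_\xi\ge0$ if $\mathcal W$ is concave in $u$, which corresponds to $c$ increasing along isomorphs, and $S_\xi\le0$ if it is convex. In the separable model $S_\xi=0$.

In summary, **the driving force is raised by increasing $\gamma$, by increasing $c$, and by decreasing $K$.** This holds to all orders in the density difference.

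For a small density difference the three effects combine into one. With $\kappa=1+K$, Eqs. (6), (8) and (23) give $\theta\simeq\kappa(1-r)/\gamma$, and to leading order

$$S_K\simeq-\tfrac12\kappa'(1-r)^2,\qquad S_\gamma\simeq\frac{\kappa\gamma'}{\gamma}(1-r)^2,\qquad S_\xi\simeq-\tfrac12\theta^2(1/c)'.$$

Their sum is $\tfrac12\theta^2(\gamma^2/\kappa-1/c)'$. The identity $p'=K_T+\gamma\rho T(1+\gamma c)$, where $K_T$ is the isothermal bulk modulus, gives $\kappa=K_T/\rho T+\gamma^2c$. Therefore

$$\Delta\tilde\mu'=\frac{\theta^2}{2C^2}\,C'+O\big((1-r)^3\big),\qquad C\equiv c+\frac{\rho T(\gamma c)^2}{K_T}. \tag{24}$$

To leading order the driving force follows a single response function of the liquid, a configurational analogue of the isobaric specific heat.

### 4.3 $\Delta\mu$ from one reference point

Isomorphs of either phase solve $u'=\mathcal W(u,\rho)$. Label them by their energy $e$ at the crystal's reference density $\rho_{s0}$, and write $u(n,e)$ for the energy at density $n$. The crystal's excess entropy is then a function $\Sigma(e)$ alone.

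Take a convex region of the $(u,v)$ plane that contains the crystal states of interest and in which the crystal has $c>0$ and $K_T>0$. There $(u+pv)/T-\ln v-s_{\rm ex}$ is convex, so equilibrium is its minimum. It follows that

$$\Delta\tilde\mu=\max_{n,e}\left[\frac{u_l-u(n,e)+p\,(1/\rho-1/n)}{T}+\ln\frac\rho n+\Sigma(e)-s_{{\rm ex},l}\right]. \tag{25}$$

Let $e_0$ be the crystal's energy at the reference temperature $T_0$. The constant $\Sigma(e_0)-s_{{\rm ex},l}$ is fixed by the reference value of $\Delta\tilde\mu$. The first-order formula of Ref. [3] is the bracket at one trial point with $e=e_0$, and is therefore a lower bound.

Suppose we know only that $c_-\le c\le c_+$ on the crystal's reference isochore, over the relevant range of $e$. If $\tau(e)$ is the temperature on that isochore, then $d\Sigma/de=1/\tau$ and $d\tau/de=1/c$. Integrating twice, on either side of $e_0$, gives

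$$\Sigma_-\le\Sigma\le\Sigma_+,\qquad \Sigma_\pm(e)=\Sigma(e_0)+c_\pm\ln\left[1+\frac{e-e_0}{c_\pm T_0}\right],$$

where the logarithm of a non-positive number is read as $-\infty$. Let $\Delta\tilde\mu_\pm$ be Eq. (25) evaluated with $\Sigma_\pm$. Since the maximum is monotonic in $\Sigma$,

$$\Delta\tilde\mu_-\le\Delta\tilde\mu\le\Delta\tilde\mu_+ \tag{26}$$

at any distance from the reference point within the region. The bounds are sharp, being attained by stable crystals with constant $c=c_\pm$ on the reference isochore.

In the separable model the energy $u_I$ and temperature $T_I$ on one liquid isomorph supply the remaining input:

$$u(n,e)=u_I(n)+\left[e-u_I(\rho_{s0})\right]\frac{T_I(n)}{T_I(\rho_{s0})}.$$

Here $u_I=\int w\,d\ln\rho$, and $\xi=0$ gives $e_0=u_I(\rho_{s0})-T_0\Omega/\gamma_*$. No functional form for $h$ or $g$ is needed.

### 4.4 Consequences for the DMP data

Do increasing $\tilde p$ and increasing $\Delta\tilde\mu$ imply increasing $\gamma$? They do not, even in the model of Ref. [3] with the signs preferred there, $\lambda<0$ and $0<\alpha<\gamma$. Take

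$$h=\left(\frac{2\rho^4}{1+\rho^4}\right)^{5/2},\qquad g=-20\rho,\qquad\text{so that}\quad\gamma=\frac{10}{1+\rho^4}. \tag{27}$$

Consider the isomorph $T=h(\rho)$ with $\langle\Phi\rangle/N=4$, for $1\le\rho\le1.1$. On it $\gamma$ *falls* from 5 to about 4.06.

The reduced pressure is $\tilde p=1+4\gamma-20\rho/T$, which equals 1 at $\rho=1$. We have $\gamma'=-40\rho^4/(1+\rho^4)^2\ge-10$ and $\gamma>4$. Also $T\le\rho^5$, so $\rho/T>2/3$. Hence

$$\tilde p'=4\gamma'+20(\gamma-1)\rho/T>-40+40=0.$$

With $n=1/v$, the curve of Section 4.1 is $E=(p/n-T+20n)(1+n^4)/10-20n$. For $n\ge1$, using $p>0$ and $T<2$,

$$10\,v^2E_{vv}=12pn^3-20Tn^4+600n^5-360n\ge(240-20T)\,n^4>0.$$

By Eq. (20), $\Delta\tilde\mu'>0$ for every crystal denser than the liquid. Appendix B shows that stable phases realizing this example exist.

As a check on the sum rule, at $\rho=1$ one finds $\kappa=41$, $\kappa'=-280$ and $\gamma'=-10$. Then $S_K\simeq140(1-r)^2$ and $S_\gamma\simeq-82(1-r)^2$. Their sum, $58(1-r)^2$, agrees with Eq. (20), where $v^2E_{vv}=23.2$.

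The same three trends occur for a standard pair potential. Appendix C derives them for the WCA liquid from its low-temperature expansion.

The consequences for experiment are as follows.

1. Increasing $\tilde p$ and $\Delta\tilde\mu$ are compatible with a decreasing $\gamma$ of the kind reported in Ref. [11].
2. A valid inference uses the bulk modulus. Suppose Eq. (22) holds, $K$ is non-decreasing and $\xi\le0$. Then $\Delta\tilde\mu'>0$ implies that $\gamma$ increases somewhere between $\rho$ and $\rho_s$. This holds for any system.
3. The separable model can be tested without fitting. It predicts $\Delta\tilde\mu'=S_K+S_\gamma$ from pressure–volume–temperature data on one isomorph and the crystal's density.

## 5 Conclusion

The variation of the driving force along a liquid isomorph obeys the exact sum rule (10). For LJ systems, Eq. (18) bounds the driving force from both sides without assuming isomorph invariance, at the cost of reference data on two isotherms. For ideal R-simple systems each term of the sum rule has a sign set by a simple trend, and Eq. (26) gives sharp bounds from one reference point.

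Two limitations remain. In a real material the crystal need not lie on the liquid's surface $\mathcal W$. The sum rule still holds, but $\xi$ must then be measured, and Eqs. (23) and (24) may fail. In addition, experimental isochrones only approximate isomorphs, which matters for an effect of second order. We therefore do not determine the sign of $d\gamma/d\rho$ for DMP. The variation of the reduced bulk modulus along its isochrones would be the next quantity to examine.

## Appendix A: Fluctuation formulas for Lennard-Jones systems

Let $\delta$ here denote an instantaneous fluctuation. At fixed $\tilde{\mathbf R}$, the derivative of $U/T$ along an isomorph is $(W-\gamma U)/T$, where $W$ is the total virial. For any function $O$ of the reduced coordinates,

$$\langle O\rangle'=-\frac NT\langle\delta O\;\epsilon\rangle,\qquad \epsilon=\delta w-\gamma\,\delta u.$$

The identity $\gamma=\langle\delta w\,\delta u\rangle/\langle\delta u^2\rangle$ [1] gives $\langle\epsilon\,\delta u\rangle=0$. Together with $N\langle\delta u^2\rangle=cT^2$ and $\langle\delta w^2\rangle=\gamma^2\langle\delta u^2\rangle/R^2$, it also gives $N\langle\epsilon^2\rangle=\nu T^2$. Equation (14) now follows from

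$$\delta a=\frac{\epsilon+(\gamma-2)\delta u}{2\rho^4},\qquad \delta b=\frac{\epsilon+(\gamma-4)\delta u}{2\rho^2}.$$

Differentiating $w=4A\rho^4-2B\rho^2$ then yields

$$K=\frac{20A\rho^4-6B\rho^2}{T}-\nu.$$

The first-order prediction of Ref. [3] is $(\Delta u+p_l\Delta v)/T-\Delta s_{\rm ex}+\ln(\rho_l/\rho_s)$, with each phase on its own analytic isomorph. In its derivative, the change of $\ln\rho_i$ for phase $i$ has coefficient $\pm(w_i+T-p_l/\rho_i)/T$. This vanishes at the reference point. What remains is Eq. (5), with $K$ computed at constant $A$ and $B$ and therefore too large by $\nu$.

The predicted slope thus exceeds the true one by $(1-r)\nu$. Terms of second or higher order in the pressure mismatch have zero slope at the reference point.

## Appendix B: Stability of the counterexample

As in Ref. [3], write the excess free energy per particle as $T\phi(\Gamma)+g$, with $\Gamma=h/T$ and

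$$\phi=\phi_0+\phi_1(\Gamma-1)+\tfrac12\phi_2(\Gamma-1)^2.$$

The liquid of Section 4.4 has $\Gamma=1$, $\phi_1=4$ and $c=-\phi_2$. For Eq. (27), $1+\gamma+\gamma'/\gamma=1.4\gamma-3>2$. With $y=20\rho/T$ it follows that

$$\kappa=1+(\tilde p-1+y)(1+\gamma+\gamma'/\gamma)-2y>2\tilde p-1\ge1.$$

Hence $K_T/\rho T=\kappa-\gamma^2c$ is positive for $0<c<1/25$.

Give the crystal the same $\phi_2$ and a slightly smaller $\phi_1$. This lowers its pressure at given density and temperature. By the implicit function theorem it is stable and denser than the liquid throughout the compact range $1\le\rho\le1.1$. Its $\phi_0$ can be chosen to make $\Delta\mu>0$.

## Appendix C: The WCA liquid at low temperature

We use the Barker–Henderson expansion [19] and assume, as is customary, that it can be differentiated term by term. For either phase it reads $\psi=\psi_{\rm HS}(\eta)+O(T)$, where $\eta=\pi\rho d^3/6$ is a hard-sphere packing fraction. For the WCA potential with cutoff $r_c$, in LJ units [13],

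$$d^3=r_c^3\left[1-2q+O(T)\right],\qquad q=\sqrt{\pi T}/8.$$

Let $Z(\eta)=1+\eta\,d\psi_{\rm HS}/d\eta$ be the compressibility factor of the hard-sphere fluid, which increases with $\eta$. Then $u/T=(Z-1)q+O(T)$ and $s_{\rm ex}=-\psi_{\rm HS}+(Z-1)q+O(T)$.

Holding $s_{\rm ex}$ fixed gives $\ln\eta=\ln\eta_0+q+O(T)$, and hence $\ln\rho=\ln\rho_0+3q+O(T)$. To this order $\tilde p$ and $\Delta\tilde\mu$ equal their hard-sphere values, and for hard spheres $d\Delta\tilde\mu=(1-r)(Z+\eta Z_\eta)\,d\ln\eta$. As $T\to0$, therefore,

$$\gamma\simeq\frac{16}{3\sqrt{\pi T}},\qquad \tilde p'\to\frac{\eta Z_\eta}{3}>0,\qquad \Delta\tilde\mu'\to\frac{(1-r)(Z+\eta Z_\eta)}{3}>0.$$

The divergence of $\gamma$ is known [12]. Along the isomorph $\gamma$ decreases while the reduced pressure and the reduced driving force both increase.
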